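\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Abelianizations of derivation Lie algebras]
{A short proof of the Morita--Sakasai--Suzuki theorem on abelianizations of derivation Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ag}{\mathfrak{a}_g}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\begin{abstract}
Morita, Sakasai and Suzuki computed the stable abelianizations of three Lie algebras of derivations. The deepest case concerns symplectic derivations of the free associative algebra. We deduce this case from one bracket formula by one induction, and the stable range roughly doubles. The other two cases follow from a few lines of computation over the integers.
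\end{abstract}

\maketitle

\section{Introduction and statements of the main results}\label{sec:intro}

Let $H_n$ be the free abelian group with basis $x_1,\ldots,x_n$. It generates a free associative algebra $T(H_n)$ without unit and a free Lie algebra $\Ln$, whose derivations form graded Lie algebras $\Der(T(H_n))$ and $\Der(\Ln)$ over $\Z$. Equip $H=H_{2g}\otimes\Q$ with a symplectic form $\mu$ and a symplectic basis $a_1,\ldots,a_g,b_1,\ldots,b_g$, where $\mu(a_i,b_i)=1$. The derivations of $T(H)$ which annihilate
\[\omega_0=\sum_{i=1}^g(a_i\otimes b_i-b_i\otimes a_i)\]
form Kontsevich's Lie algebra $\ag$ \cite{kontsevich1,kontsevich2}.

The purpose of this paper is to give a short and self-contained proof of the following result, in which $H_1(\g)=\g/[\g,\g]$.

\begin{thm}[Morita--Sakasai--Suzuki {\cite[Theorem 1.1]{mss}}]\label{thm:main}
With direct limits taken along the natural inclusions, we have
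\begin{align*}
\mathrm{(i)}&\quad \lim_{n\to\infty}H_1(\Der(T(H_n)))\cong\Z,\\
\mathrm{(ii)}&\quad \lim_{n\to\infty}H_1(\Der(\Ln))\cong\Z,\\
\mathrm{(iii)}&\quad \lim_{g\to\infty}H_1(\ag)=0.
\end{align*}
\end{thm}

We also recover the stable generators found in \cite{mss} for the ideals $\Der^+(T(H_n))$ and $\ag^+$ of derivations of positive degree.

\begin{thm}\label{thm:plus}
$\mathrm{(i)}$ Let $n\ge3$. In degrees at most $n$, the Lie algebra $\Der^+(T(H_n))$ is generated by its degree $1$ part and a copy of $H_n^{\otimes2}$ in degree $2$.

\noindent
$\mathrm{(ii)}$ In degrees at most $2g-4$, the Lie algebra $\ag^+$ is generated by its parts of degree $1$ and $2$.
\end{thm}

The range established in \cite[Theorem 5.1]{mss} for (ii) ends at degree $g-3$. By Morita's earlier result $H_1(\ag^+)_2\cong\wedge^2H/\langle\omega_0\rangle$ \cite[Theorem 6]{morita}, only this summand of the degree $2$ part is needed. Our proofs do not use that result.

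The difficulty of Theorem \ref{thm:main} lies in (iii). The proof in \cite{mss} first brings chord diagrams to four standard forms, by an algorithm whose backward steps are controlled by a multiplicity. The standard forms are then treated according to the degree modulo $4$, by means of chord slides, chord cyclings, a recoloring lemma and a mirror argument. Degree $2$ is taken from \cite{morita}. Conant, Kassabov and Vogtmann \cite{ckv} adapted this method to hairy graphs, and recovered the result from the injectivity of their trace map.

Our proof uses instead the single family of brackets in Lemma \ref{lem:key}. Each of them lengthens a certain pattern inside a cyclic word, whatever the other letters may be. When the pattern has no room left to grow, the same bracket kills the word or reduces it to a word $w$ with $w\equiv-\sigma w$, where $\sigma$ is an automorphism of odd order. This forces $w\equiv0$.

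Several of the ideas come from earlier work. Spiders, separability, and the growth of a pattern by cutting a spider along a new pair of letters are all used in \cite{mss}. Our pattern is different from the one used there. It is dual to the chain-shaped chord diagram which generates the Steinberg module of the mapping class group by a theorem of Broaddus \cite[Theorem 4.2]{broaddus}. The induction is modelled on his reduction to that generator, and its last step on the relation $2[X]=0$ of Church, Farb and Putman \cite[Section 3]{cfp}. What we add is that, on the dual side, these two steps become one identity in $\ag$, which allows repeated and unpaired letters and so proves the whole theorem with no topological input.

In \cite{mss}, parts (i) and (ii) of Theorem \ref{thm:main} are derived from the structure of the positive ideals, following Kassabov \cite{kassabov} in the Lie case. We prove them together, using only brackets with elements of degree $0$.

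\section{Graded Lie algebras and their first homology}\label{sec:homology}

Let $\g=\bigoplus_{k\ge0}\g(k)$ be a graded Lie algebra over $\Z$ or $\Q$, and put $\g^+=\bigoplus_{k\ge1}\g(k)$. By the Jacobi identity, $[\g^+,\g^+]$ is an ideal of $\g$. We write $H_1(\g)_k$ for the degree $k$ part of $H_1(\g)$. For $k\ge1$ it is a quotient of $H_1(\g^+)_k$. The inclusions in Theorem \ref{thm:main} preserve degrees, so the limits can be computed one degree at a time.

We omit tensor signs in words. The length of a word $U$ is $|U|$, and the empty word is $\emptyset$.

\section{Derivations of the free associative algebra and the free Lie algebra}\label{sec:der}

A \emph{monomial} is a word in the letters $x_i$ in the associative case, and an iterated bracket of these letters in the Lie case. Let $x_l^*\otimes w$ be the derivation which sends $x_l$ to $w$ and the other letters to $0$. These derivations, with $w$ a monomial of length $k+1$, span the degree $k$ part. Evaluation on letters gives
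\begin{equation}\label{eq:der}
[D,E]=x_l^*\otimes D(w)-x_m^*\otimes E(v)
\quad\text{for } D=x_m^*\otimes v,\ E=x_l^*\otimes w.
\end{equation}

\begin{thm}\label{thm:der}
Let $\g$ be $\Der(T(H_n))$ or $\Der(\Ln)$. The trace induces an isomorphism $H_1(\g)_0\cong\Z$, and $H_1(\g)_k=0$ for $1\le k\le2n-3$.
\end{thm}

\begin{proof}
In $\g(0)=\mathfrak{gl}(n,\Z)$, the traceless matrices are spanned by $E_{ij}=[E_{ii},E_{ij}]$ and $E_{ii}-E_{jj}=[E_{ij},E_{ji}]$ with $i\ne j$. This gives the first assertion.

Let $D=x_l^*\otimes w$, where $w$ is a monomial of length $k+1$. If $x_i$ occurs $c_i$ times in $w$, then $[x_i^*\otimes x_i,D]=(c_i-\delta_{il})D$. So we may assume that $c_l\ne0$ and that $c_i\ne1$ for all $i\ne l$. Then $w$ involves at most $1+k/2<n$ different letters, and some letter $x_m$ is missing. Let $w'$ be obtained from $w$ by changing one occurrence of a letter $x_i$ to $x_m$. Then
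\[[x_m^*\otimes x_i,\ x_l^*\otimes w']=D-\delta_{il}\,x_m^*\otimes w'.\]
Thus $x_l^*\otimes w\in[\g,\g]$ whenever $w$ contains a letter other than $x_l$. In the remaining case we take $i=l$, and $x_m^*\otimes w'$ is of the kind just treated.
\end{proof}

The trace is compatible with the inclusions, so Theorem \ref{thm:main} (i) and (ii) follow. The next proof is not needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem $\ref{thm:plus}$ $\mathrm{(i)}$]
Let $\g=\Der(T(H_n))$ and $2\le k\le n$. We work modulo $[\g(1),\g(k-1)]$. Take letters $y,z$, words $U,V$ with $|UV|=k-1$, and a letter $x_m$ missing from $UV$. The bracket $[x_m^*\otimes yz,\ x_l^*\otimes Ux_mV]$ gives
\begin{equation}\label{eq:assoc}
x_l^*\otimes UyzV\equiv x_l^*(y)\,x_m^*\otimes Ux_mVz+x_l^*(z)\,x_m^*\otimes yUx_mV.
\end{equation}
Hence $x_l^*\otimes w\equiv0$ whenever $w$ has two adjacent letters both different from $x_l$. If $k\ge3$ and $V=\emptyset$, this applies to both terms on the right of \eqref{eq:assoc}. So $\g(k)=[\g(1),\g(k-1)]$.

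If $k=2$, take $V=\emptyset$, $U=u$ and $x_m\ne u,y$, as we may since $n\ge3$. The last term of \eqref{eq:assoc} again vanishes, and we get
\[x_l^*\otimes uyz\equiv x_l^*(y)\,x_m^*\otimes ux_mz.\]
So only the classes of $x_l^*\otimes ux_lz$ remain, and they do not depend on $l$. Therefore the elements $x_1^*\otimes x_ix_1x_j$ span $\g(2)$ modulo $[\g(1),\g(1)]$.
\end{proof}

\section{Symplectic derivations of the free associative algebra}\label{sec:symp}

In this section the \emph{letters} are $a_1,\ldots,a_g,b_1,\ldots,b_g$. We say that $a_i$ and $b_i$ have \emph{index} $i$ and are \emph{partners} of each other. For a word $U$ of length $N$, the \emph{spider} $S(U)\in H^{\otimes N}$ is the sum of the $N$ rotations of $U$. It is said to have $N$ \emph{legs}.

Identify $u\in H$ with $\mu(u,\cdot)\in H^*$. A derivation $D$ of degree $k$ then becomes a tensor in $H^{\otimes(k+2)}$, and $D(\omega_0)$ is the difference between this tensor and its rotation by one place (see \cite[Proposition 2]{morita}). So $\ag(k)$ is spanned by the spiders with $k+2$ legs, and $S(U)$ is the derivation sending $z\in H$ to $\sum_{U=U_1uU_2}\mu(u,z)\,U_2U_1$. Here and below, lower case symbols in a decomposition of a word stand for single letters. The bracket is given by the usual formula
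\begin{equation}\label{eq:bracket}
[S(U),S(V)]=\sum_{\substack{U=U_1uU_2\\V=V_1vV_2}}\mu(u,v)\,S(U_2U_1V_2V_1).
\end{equation}
Indeed, evaluate the right side on $z$. The terms pairing $z$ with a letter of $V$ add up to $S(U)S(V)z$, and the others add up to $-S(V)S(U)z$.

The \emph{weight} of $S(U)$ is $\lambda\in\Z^g$, where $\lambda_i$ is the number of occurrences of $a_i$ in $U$ minus that of $b_i$. By \eqref{eq:bracket},
\begin{equation}\label{eq:weight}
[S(U),S(a_ib_i)]=\lambda_i\,S(U),
\end{equation}
and $\lambda$ is the usual weight for the action of $\ag(0)=\mathfrak{sp}(2g,\Q)$.

We shall prove the following theorem, whose first assertion is equivalent to Theorem \ref{thm:plus} (ii).

\begin{thm}\label{thm:symp}
We have $H_1(\ag^+)_k=0$ for $3\le k\le2g-4$, and $H_1(\ag)_2=0$ for $g\ge3$.
\end{thm}

To treat both assertions at once, fix $N=k+2$ with $4\le N\le2g-2$ and put
\[I=[\ag^+,\ag^+]\quad\text{if }N\ge5,\qquad I=[\ag,\ag]\quad\text{if }N=4.\]
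Then $I$ is an ideal of $\ag$, it is invariant under permutations of the indices, and it contains the bracket of any two spiders with at least three legs each. We write $\equiv$ for congruence modulo $I$. Our task is to show that $\ag(k)\subset I$.

\begin{definition}
A spider is \emph{separable} if it has the form $S(UV)$, where $|U|,|V|\ge2$ and no letter of $U$ has its partner in $V$.
\end{definition}

\begin{lem}[cf.\ {\cite[Lemma 5.5]{mss}}]\label{lem:sep}
Every separable spider with $N$ legs lies in $I$.
\end{lem}

\begin{proof}
Since $|U|+|V|<2g$, there is a letter $p$ not in $U$ whose partner $q$ is not in $V$. Then $[S(pU),S(qV)]=\pm S(UV)$ by \eqref{eq:bracket}.
\end{proof}

\begin{definition}
Put $A_0=B_0=B_{-1}=\emptyset$, and for $m\ge1$ put
\[A_m=a_ma_{m-1}\cdots a_1,\qquad B_m=B_{m-2}\,b_m.\]
Thus $B_m$ is $b_1b_3\cdots b_m$ or $b_2b_4\cdots b_m$, according to the parity of $m$. For $m\ge0$ and any words $X,Y$, put
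\[W_m(X,Y)=S(A_m\,X\,B_m\,Y\,B_{m-1}).\]
\end{definition}

This spider has $2m+|XY|$ legs. Note that $W_0(X,Y)=S(XY)$ is an arbitrary spider.

\begin{lem}\label{lem:key}
Let $0\le m<g$, and let $X,Y$ be words all of whose indices exceed $m+1$. Then
\begin{equation}\label{eq:key}
\begin{split}
&[S(A_{m+1}XB_m),\ S(YB_{m+1})]\\
&\quad=\sum_{\substack{0\le i\le m\\ m-i\ \mathrm{even}}}W_i(X,Z_iY)
+\sum_{\substack{X=X_1xX_2\\Y=Y_1yY_2}}\mu(x,y)\,W_{m+1}(X_1Y_2,Y_1X_2),
\end{split}
\end{equation}
where $Z_m=\emptyset$ and, for $i<m$,
\[Z_i=(b_{i+2}b_{i+4}\cdots b_m)(a_{m+1}a_m\cdots a_{i+2})(b_{i+3}b_{i+5}\cdots b_{m+1}).\]
\end{lem}

\begin{proof}
We apply \eqref{eq:bracket}, running through the letters of $YB_{m+1}$. The letters of $B_{m+1}$ are the $b_{i+1}$ with $0\le i\le m$ and $m-i$ even. Such a letter pairs only with $a_{i+1}$ in $A_{m+1}$, with coefficient $+1$, and contributes
\[S(A_iXB_m\,a_{m+1}\cdots a_{i+2}\cdot b_{i+3}b_{i+5}\cdots b_{m+1}\,YB_{i-1})
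=S(A_iXB_i\,Z_i\,YB_{i-1}).\]
A letter $y$ of $Y$ can pair only with a letter $x$ of $X$, and this pair contributes $\mu(x,y)$ times
\[S(X_2B_mA_{m+1}X_1\cdot Y_2B_{m+1}Y_1)=W_{m+1}(X_1Y_2,Y_1X_2).\qedhere\]
\end{proof}

\begin{remark}
For $m=4$ and $X=Y=\emptyset$, the right side of \eqref{eq:key} is
\[S(a_4a_3a_2a_1b_2b_4b_1b_3)+S(a_2a_1b_2\,\underline{b_4a_5a_4b_5}\,b_1)+S(a_5a_4a_3a_2b_3b_5b_2b_4).\]
The middle term is separable, and the last term is the first with every index raised by one. The following proof ends in just this way.
\end{remark}

\begin{proof}[Proof of Theorem $\ref{thm:symp}$]
We first make sure that an unused index is always available. (For $g\ge k+3$, the range of \cite{mss}, this is automatic, and one can skip this paragraph and ignore the word ``balanced''.) Call a weight $\lambda$, or a spider of that weight, \emph{balanced} if $\sum|\lambda_i|\le1$. In a nonzero finite-dimensional $\mathfrak{sp}(2g,\Q)$-module, a weight $\lambda$ of least Euclidean length is balanced. Otherwise $(\lambda,\alpha)\ge2$ for some root $\alpha=\pm e_i\pm e_j$ with $i\ne j$, and $\lambda-\alpha$ is a shorter weight by the representation theory of $\mathfrak{sl}_2$. Applying this to $\ag(k)/(I\cap\ag(k))$, we see that it suffices to treat balanced spiders. In such a spider at most one index occurs exactly once, so at most $(N+1)/2<g$ indices occur.

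The theorem is therefore the case $m=0$ of the following claim.

\medskip\noindent
\emph{Claim. Let $W=W_m(X,Y)$ be a balanced spider with $N$ legs, where all indices in $XY$ exceed $m$. Then $W\equiv0$.}
\medskip

We use induction on $|XY|$. After permuting the indices greater than $m$, we may assume that the index $m+1$ is unused, so that Lemma \ref{lem:key} applies. If $m=0$, we choose the splitting of the word $XY$ so that $|X|,|Y|\ge2$. If $m=1$, we may assume $Y\ne\emptyset$, because $W_1(X,\emptyset)=S(b_1a_1\cdot X)$ is separable.

We check that the bracket in \eqref{eq:key} lies in $I$. Its first entry has at least three legs and its second has at least two. So there is nothing to check unless $N\ge5$ and the second entry has exactly two legs. In that case $m\ge1$, and the first entry
\[S(b_ma_{m+1}a_m\cdot A_{m-1}XB_{m-2})\]
is a separable spider with $N$ legs. It lies in the ideal $I$, and hence so does the bracket.

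Now consider the right side of \eqref{eq:key}, all of whose terms have the weight of $W$. The second sum lies in $I$ by induction; it is empty if $|XY|\le1$. In the first sum, the term $i=m$ is $W$. A term with $i<m$ equals
\[S(Z_i\cdot YB_{i-1}A_iXB_i).\]
The two factors have no index in common, and their lengths are $2(m-i)\ge4$ and $2i+|XY|$. So this term is separable unless $i=0$ and $|XY|\le1$. It follows that $W\equiv0$, except possibly when $m\ge2$ is even and $|XY|\le1$.

In that case we have obtained $W\equiv-S(Z_0YX)$. Let $\sigma$ be the automorphism of $\ag$ given by the cycle $1\mapsto2\mapsto\cdots\mapsto m+1\mapsto1$ on indices. This cycle fixes $X$ and $Y$ and carries $B_{m-1}A_mB_m$ to $Z_0$. Hence
\[W_m(X,Y)\equiv-\sigma w,\qquad\text{where } w=W_m(\emptyset,YX).\]
The same congruence for the pair $(\emptyset,YX)$ reads $w\equiv-\sigma w$. Since $\sigma$ preserves $I$ and has odd order $m+1$, we conclude that
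\[w\equiv(-\sigma)^{m+1}w=-w.\]
Thus $w\equiv0$, and so $W\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$ $\mathrm{(iii)}$]
We have $H_1(\ag)_0=0$ because $\mathfrak{sp}(2g,\Q)$ is simple. A spider with three legs has nonzero weight, so $H_1(\ag)_1=0$ by \eqref{eq:weight}. For each $k\ge2$, Theorem \ref{thm:symp} gives $H_1(\ag)_k=0$ as soon as $2g\ge k+4$.
\end{proof}

\section{Application to moduli spaces of curves}\label{sec:moduli}

We recall from \cite[Section 6]{mss} the geometric consequence of Theorem \ref{thm:main} (iii). Let $\mathbf{M}_h^s$ be the moduli space of curves of genus $h$ with $s$ marked points. For the first homology, Kontsevich's theorem \cite{kontsevich1,kontsevich2} states that
\[\lim_{g\to\infty}H_1(\ag)_{2n}\cong
\bigoplus_{\substack{2h-2+s=n\\s>0}}H^{2n-1}(\mathbf{M}_h^s;\Q)^{\mathfrak{S}_s}\qquad(n\ge1).\]
The following result was announced by Harer and proved independently in \cite{mss} and \cite{cfp}.

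\begin{cor}
If $h\ge2$, then $H^{4h-3}(\mathbf{M}_h^1;\Q)=0$ and $H^{4h-5}(\mathbf{M}_h;\Q)=0$.
\end{cor}

\begin{proof}
The first group is the summand $s=1$ for $n=2h-1$. It surjects onto the second by integration along the fiber of the universal curve, since the Euler class of the vertical tangent bundle integrates to $2-2h\ne0$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{remark}
The relation with \cite{broaddus,cfp} can be seen as follows. For even $m$, join the legs $a_i$ and $b_i$ of $W_m(\emptyset,\emptyset)$ to form an edge numbered $i$. The result is a ribbon graph with one vertex and one boundary cycle. For $m=4$, for example, this cycle meets the edges in the order $1,2,1,3,2,4,3,4$, which is the chain-shaped diagram of Broaddus. The bracket in \eqref{eq:key} corresponds to the chain with one more chord, and its terms correspond to the deletions of one chord.
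\end{remark}

\begin{remark}
The computation of $H_1(\Der^+(\Ln))$ in \cite{kassabov} and \cite[Section 4]{mss} is not needed for Theorem \ref{thm:main}, and we have not reproved it. Also, our induction needs an unused index at each step, so it does not decide whether $\ag^+$ is finitely generated for a fixed $g$, a question raised in \cite{morita}.
\end{remark}

\end{document}
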